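\documentclass[11pt,a4paper]{article}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\setlist{nosep}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\mathrm d}
\newcommand{\Q}{\mathcal Q}
\newcommand{\BB}{\mathcal B}
\newcommand{\FF}{\mathcal F}
\newcommand{\Aff}{\mathcal A}
\newcommand{\mm}{\mathfrak m}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Span}{span}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\tr}{tr}

\title{IMMERSED MINIMAL HYPERSURFACES OF MORSE INDEX ONE IN EUCLIDEAN SPACE AND HALF-SPACE}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
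\begin{abstract}
We remove embeddedness from the classification of two-sided minimal
hypersurfaces of index one and finite total curvature in $\R^{n+1}$,
$n\ge3$. Without boundary, the catenoid is the only example in every
dimension. With free boundary in a half-space, half-catenoids are the
only examples, apart from one configuration of ends that remains open
in six dimensions $n$. We also show that index one allows at most two
ends even when the total curvature is infinite. An example in $\R^8$
shows that both classifications need the total curvature hypothesis.
\end{abstract}

\section{Introduction}\label{sec:intro}

Let $N=n+1\ge4$, let $e_1,\ldots,e_N$ be the standard basis of $\R^N$,
and put
\[
z=x_N,\qquad H=\{z\ge0\},\qquad P=\{z=0\}.
\]
A minimal immersion $x:\Sigma^n\to H$ has \emph{free boundary} if
$\partial\Sigma$ is nonempty, is mapped into $P$, and the immersion is
orthogonal to $P$ there. Self-intersections are allowed. For a two-sided
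immersion with second fundamental form $A$, area has second variation
\[
\Q(f,f)=\int\bigl(|\nabla f|^2-|A|^2f^2\bigr)\,\dd\mu.
\]
We denote its index on $C_c^\infty(\Sigma)$ by $I_N(\Sigma)$ and its
index on $C_c^\infty(\Sigma^\circ)$ by $I_D(\Sigma)$. For an immersion
$M$ without boundary we write $\Ind(M)$. \emph{Finite total curvature}
means $\int|A|^n<\infty$. Under this condition each end of $\Sigma$ is
either parallel or orthogonal to $P$; see Section~\ref{sec:prelim}.

In $\R^3$, index one was classified by L\'opez--Ros \cite{LR} and, in
a half-space, by Ambrozio--Buzano--Carlotto--Sharp \cite{ABCS}. For
$n\ge3$, Chodosh--Gianocca \cite{CG} showed that the catenoid is the
only \emph{embedded} example of index one and finite total curvature.
They allowed immersions for $n=3$, and J.~Li \cite{Li1} did so for
$n=7$. Both arguments for immersions rest on the parallelizability of
$S^n$. J.~Li \cite{Li2} then characterized half-catenoids among
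\emph{embedded} free boundary hypersurfaces, and Lu \cite{Lu} treated
embedded capillary hypersurfaces in a range of dimensions and angles.
Our first result extends \cite[Theorem 1.1]{Li2} to immersions.

\begin{theorem}\label{thm:half}
Let $\Sigma^n\to H$ be a complete, connected, two-sided free boundary
minimal immersion with finite total curvature and $I_N(\Sigma)=1$.
If $n\in\{4,5,6,8,9,10\}$, suppose also that
\begin{equation}\label{eq:extra}
\text{$\Sigma$ has no end parallel to $P$, or at most one end orthogonal to $P$.}
\end{equation}
Then $\Sigma$ is a half-catenoid.
\end{theorem}

A half-catenoid is the part of a catenoid on one side of a hyperplane
of symmetry. It has $I_N=1$ by \cite{TZ} and \eqref{eq:parity}.
Condition \eqref{eq:extra} holds whenever $\Sigma$ is embedded or has
compact boundary. The proof depends on the classification without
boundary, which we obtain with no restriction on the dimension.

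\begin{theorem}\label{thm:closed}
For every $n\ge3$, a complete, connected, two-sided minimal immersion
$M^n\to\R^{n+1}$ with finite total curvature and $\Ind(M)=1$ is a catenoid.
\end{theorem}

For $n\le5$, finite index implies finite total curvature by
\cite{CL,CLMS,Mazet}, as recorded in \cite[Section 1]{CG}. In those
dimensions the hypothesis can be omitted from both theorems. The next
two results describe what happens without it in general. The first is
the index-one counterpart of the one-end theorem of Cao--Shen--Zhu
\cite{CSZ} for stable hypersurfaces.

\begin{theorem}\label{thm:ends}
For every $n\ge3$, a complete, connected, two-sided minimal immersion
$M^n\to\R^{n+1}$ with $\Ind(M)=1$ has at most two ends.
\end{theorem}

\begin{theorem}\label{thm:example}
There is a complete, properly embedded minimal hypersurface in $\R^8$
with index one and one end. One of its halves is a free boundary
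hypersurface with $I_N=1$ that is not a half-catenoid.
\end{theorem}

\begin{remark}
I expect \eqref{eq:extra} to be unnecessary, but I have not been able
to remove it in the six listed dimensions. The proof shows that a
counterexample would have $I_D=I_N=1$.
\end{remark}

Here is an outline of the argument. The method of \cite{CG}, which goes
back to Ros \cite{Ros}, uses test functions that are linear in a
harmonic one-form. When the ends are not parallel, it bounds their
number only by $N$. For $n\ge6$ we work instead with a \emph{pair} of
$L^2$ harmonic forms and with nonlinear test functions. Index one gives
a Poincar\'e inequality weighted by the norm of the pair. We apply it
to a conformal map into a sphere, as in \cite{Hersch,LY,ESI}, and
estimate the result by a divergence identity modelled on Reilly's
inequality \cite{Reilly}. We apply it a second time to the trace-free
part of the Gram matrix of the pair. A pointwise inequality shows that
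the two conclusions are incompatible.

For $n\le5$ we do use the method of \cite{CG}. The additional
observation is that the dilation field has positive second variation
as soon as the normals of the ends fail to span $\R^N$. In the free
boundary case we combine both methods with the arguments of \cite{Li2}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation. Sections~\ref{sec:balance}
and~\ref{sec:pointwise} rule out two independent $L^2$ harmonic forms.
Section~\ref{sec:trace} adapts the trace identity to non-parallel ends.
Theorems~\ref{thm:half}--\ref{thm:ends} are proved in
Section~\ref{sec:proofs}, and Theorem~\ref{thm:example} in
Section~\ref{sec:example}.

\section{Conventions and preliminaries}\label{sec:prelim}

From now on $M$ is a complete, connected, two-sided, non-flat minimal
immersion without boundary, with unit normal $\nu$. We set
$D_X\nu=-AX$, $L=\Delta+|A|^2$ and $r=|x|$, and we identify vectors
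with covectors. Harmonic one-forms are closed and coclosed. They satisfy
\begin{equation}\label{eq:bochner}
\tfrac12\Delta|\omega|^2=|\nabla\omega|^2-|A\omega|^2,\qquad
|A\omega|^2\le\tfrac{n-1}{n}|A|^2|\omega|^2 .
\end{equation}
By analyticity, $A$ and every nonzero harmonic form vanish only on a
null set.

We use the symbol $\Q$ for all functions of finite energy
$\int(|\nabla u|^2+|A|^2u^2)$. For vector-valued $u$, the quantity
$\Q(u,u)$ is the sum over the components. Let $\BB$ be the completion
of $C_c^\infty$ in the energy norm, on $M$ or on $\Sigma$. By density,
$\Q$ has the same index on $\BB$ as on $C_c^\infty$. Cutting off shows
that a locally Lipschitz $L^2$ function of finite energy lies in $\BB$.

\begin{lemma}\label{lem:index}
Suppose that $\Q$ has index $I<\infty$ on $\BB$ and is negative
definite on the span of independent functions
$\psi_1,\ldots,\psi_I\in\BB$. If $u\in\BB$ and $\Q(u,\psi_i)=0$ for
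all $i$, then $\Q(u,u)\ge0$. If equality holds, then $\Q(u,\cdot)=0$
on $\BB$, and in particular $Lu=0$.
\end{lemma}
\begin{proof}
The space $\BB$ is the $\Q$-orthogonal sum of the span of the $\psi_i$
and its $\Q$-orthogonal complement. The form is nonnegative on the
complement, for otherwise the index would exceed $I$. A null vector
of a nonnegative form belongs to its kernel.
\end{proof}

Suppose that $M$ has finite total curvature. Then $M$ is proper and
regular at infinity \cite{Anderson,Schoen}; see also
\cite[Theorem A.4]{CG}. It has finitely many ends $E_1,\ldots,E_k$.
The normal tends to a vector $\nu_\alpha$ on $E_\alpha$, and $E_\alpha$
is a graph
\begin{equation}\label{eq:end}
x=y+v_\alpha(y)\nu_\alpha,\qquad
v_\alpha=h_\alpha+a_\alpha|y|^{2-n}+O(|y|^{1-n}),\qquad y\in\nu_\alpha^\perp .
\end{equation}
All error terms of this kind may be differentiated. Thus
$\nu=\nu_\alpha+O(r^{1-n})$ and $|A|=O(r^{-n})$. A smooth function with
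$u=O(r^{2-n})$ and $\nabla u=O(r^{1-n})$ lies in $\BB$
\cite[Lemma 3.6]{CG}. Schoen's theorem \cite[Theorem 3]{Schoen}, which
applies to immersions, says that $M$ is a catenoid if $k=2$. We put
\[
V=\Span\{\nu_1,\ldots,\nu_k\},\qquad \rho=\dim V .
\]

\begin{lemma}\label{lem:F}
Let $M$ have finite total curvature. Given $b_\alpha\in\R$ and
$q_\alpha\in\nu_\alpha^\perp$, there is a unique harmonic function $f$ with
\[
f=b_\alpha+\ip{q_\alpha}{x}+O(r^{2-n})\quad\text{on each }E_\alpha .
\]
\end{lemma}
\begin{proof}
We argue as in \cite[Lemma 5.2]{CG}. Choose a smooth function equal to
$b_\alpha+\ip{q_\alpha}{x}$ on each end. Its Laplacian has compact
support. Correct it by solving Dirichlet problems on an exhaustion.
Since
\[
\Delta(1+r^2)^{\frac{2-n}2}\le-n(n-2)(1+r^2)^{-\frac{n+2}2},
\]
the corrections are uniformly $O(r^{2-n})$. Schauder estimates give a
limit and its derivative bounds. Uniqueness follows from the maximum
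principle.
\end{proof}

These functions form a space $\FF$ of dimension $Nk$. It contains the
$(N+1)$-dimensional space $\Aff$ of affine functions of $x$. If $f\in\FF$
is bounded, then $\dd f\in L^2$.

Now let $\Sigma$ be a complete, connected, two-sided free boundary
minimal immersion, with boundary $B$ and outward conormal $\eta$.
Reflection in $P$ produces a smooth double $M$ with an isometric
involution $\tau$. The strong maximum principle gives $z>0$ on
$\Sigma^\circ$, so $B=\{z=0\}$ and $\Sigma=\{z\ge0\}$ in $M$.
Splitting functions into even and odd parts gives, as in \cite{ABCS},
\begin{equation}\label{eq:parity}
\Ind(M)=I_N(\Sigma)+I_D(\Sigma),\qquad I_D(\Sigma)\le I_N(\Sigma).
\end{equation}

Suppose in addition that the total curvature is finite. An end with
$\nu_\alpha\ne\pm e_N$ contains points of $B$ arbitrarily far out.
Since $\ip{\nu}{e_N}=0$ on $B$, such an end has $\nu_\alpha\in P$, and
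it is $\tau$-invariant. An end with $\nu_\alpha=\pm e_N$ eventually
avoids $B$. So if $\Sigma$ has $k_1$ ends parallel to $P$ and $k_2$
ends orthogonal to $P$, then $k=2k_1+k_2$. By uniqueness, even or odd
data in Lemma~\ref{lem:F} give an even or odd function.

\section{Two harmonic forms: the balancing argument}\label{sec:balance}

Finite total curvature is not assumed in this section or the next.
We treat two cases together.
\begin{itemize}
\item[(I)] $\Ind(M)=1$ and $n\ge6$. Put $E=\R^N$ and $d=n$.
\item[(II)] $M$ is the double of $\Sigma$, with $I_N(\Sigma)=1$ and
$n\ge11$. Put $E=P$ and $d=n-1$. In this case all forms and test
functions are required to be $\tau$-invariant.
\end{itemize}
In both cases $\Q$ has index one on the permitted test functions.

\begin{theorem}\label{thm:forms}
In cases \textup{(I)} and \textup{(II)}, the space of $L^2$ harmonic
one-forms has dimension at most one.
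\end{theorem}

Let $\Omega=\omega_1+i\omega_2$ be a nonzero complex $L^2$ harmonic
form and put $w=|\Omega|$. Where $w>0$, define
\begin{align*}
g&=w^{-2}\bigl(|\omega_1|^2-|\omega_2|^2+2i\ip{\omega_1}{\omega_2}\bigr),\\
W&=w^{-2}\bigl(|\nabla\Omega|^2-|\nabla w|^2+|A|^2w^2-|A\Omega|^2\bigr),\\
\Pi&=\pr_{TM}-w^{-2}(\omega_1\otimes\omega_1+\omega_2\otimes\omega_2),\\
Y&=w^{-2}\bigl((A(\omega_1,\omega_1)+A(\omega_2,\omega_2))\nu-w\nabla w\bigr).
\end{align*}
Here $\pr$ denotes orthogonal projection. Thus $\Pi$ is a symmetric
endomorphism of $\R^N$ with $0\le\Pi\le\pr_{TM}$ and $\tr\Pi=n-1$.
By \eqref{eq:bochner} and Kato's inequality, $W\ge|A|^2/n$. Set
$\dd\mm=w^2W\,\dd\mu$.

\begin{lemma}\label{lem:poincare}
We have $\int(|\nabla\Omega|^2+|A|^2w^2)<\infty$ and $0<\mm(M)<\infty$.
Let $\varphi$ be either $g$ or a bounded smooth function with bounded
gradient. If $\int\varphi\,\dd\mm=0$, then
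\begin{equation}\label{eq:poincare}
\int w^2W|\varphi|^2\le\int w^2|\nabla\varphi|^2 .
\end{equation}
\end{lemma}
\begin{proof}
Since $\Ind(M)\le2$, the immersion is stable outside a compact set
\cite{FC}. For a cutoff $\chi$ supported in the stable region,
\eqref{eq:bochner} gives
\[
\int\chi^2|\nabla\Omega|^2
\le\frac{n-1}n\int|\nabla(\chi w)|^2+2\int|\chi|\,w\,|\nabla\chi||\nabla w| .
\]
As $|\nabla w|\le|\nabla\Omega|$, Young's inequality yields
$\int\chi^2|\nabla\Omega|^2\le C\int w^2|\nabla\chi|^2$. Stability bounds
$\int\chi^2|A|^2w^2$ in the same way. Exhausting $M$ proves the
finiteness statements, and $\mm(M)>0$ because $W\ge|A|^2/n$.

The expressions $wg$, $g\Omega$ and $|g|^2\Omega$ are homogeneous of
degree one in $\Omega$ and smooth away from zero. Hence they are
Lipschitz functions of $\Omega$. It follows that, for either kind of
$\varphi$, we have $w,w\varphi\in\BB$, and the fields $\varphi w\nabla w$
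and $|\varphi|^2w\nabla w$ are locally Lipschitz. These fields and their
divergences are integrable, so the divergences integrate to zero on the
complete manifold $M$. With \eqref{eq:bochner} this gives
\[
\Q(w\varphi,w)=-\int\varphi\,\dd\mm,\qquad
\Q(w\varphi,w\varphi)=\int w^2|\nabla\varphi|^2-\int|\varphi|^2\,\dd\mm .
\]
In particular $\Q(w,w)<0$. Now apply Lemma~\ref{lem:index} with
$\psi_1=w$ to the real and imaginary parts of $w\varphi$.
\end{proof}

\begin{lemma}\label{lem:hopf}
If there are two linearly independent real $L^2$ harmonic forms, then
$\Omega$ can be chosen with $\int g\,\dd\mm=0$.
\end{lemma}
\begin{proof}
Start with independent $\omega_1,\omega_2$. For $a\in\mathbb C$ with
$|a|\le1$, the form $\Omega_a=\Omega+a\overline\Omega$ is nonzero. Let
$g_a$ and $\mm_a$ be the associated objects. The density of $\mm_a$ is
at most $4(|\nabla\Omega|^2+|A|^2w^2)$. By dominated convergence,
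\[
a\longmapsto\frac1{\mm_a(M)}\int g_a\,\dd\mm_a
\]
is continuous on the closed disk. If $a=e^{2i\vartheta}$, then
$\Omega_a=2e^{i\vartheta}\operatorname{Re}(e^{-i\vartheta}\Omega)$, so
$g_a=a$ almost everywhere. The map is therefore the identity on the
unit circle, and it has a zero in the disk.
\end{proof}

\begin{lemma}\label{lem:reilly}
Put $\mathcal Y=\ip{Y}{((d-1)\operatorname{Id}-2\Pi)^{-1}Y}$. Then
\begin{equation}\label{eq:reilly}
\int w^2W\le\frac d{d-1}\int w^2\mathcal Y .
\end{equation}
\end{lemma}
\begin{proof}
The image of $\mm$ under $\pr_Ex$ has no atoms. By Hersch's lemma
\cite{Hersch,LY}, there are $x_0\in E$ and $s>0$ such that, with
$y=\pr_Ex-x_0$, the unit vector
\[
\Psi=\frac{(2sy,\ |y|^2-s^2)}{|y|^2+s^2}\in E\times\R
\]
has mean zero with respect to $\mm$. In case (II) it is
$\tau$-invariant. Put
\[
h=\frac2{s^2+|y|^2},\qquad \lambda=sh,\qquad \zeta=hy .
\]
Summing \eqref{eq:poincare} over the components of $\Psi$ gives
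$\int w^2W\le\int w^2\lambda^2|\nabla y|^2$.

Let $t=\tr(\Pi\pr_E)$. In case (I), $t=n-1$ and $|\nabla y|^2=n$.
In case (II), $t=n-1-\Pi(e_N,e_N)$ and
$|\nabla y|^2=n-|\nabla z|^2\le t+1$. In both cases
$t\ge d-1$ and $|\nabla y|^2\le\frac d{d-1}t$. Therefore
\begin{equation}\label{eq:hersch}
\int w^2W\le\frac d{d-1}\int w^2t\lambda^2 .
\end{equation}

Minimality, $\operatorname{div}\omega_j=0$ and
$D_{\omega_j}\omega_j=\frac12\nabla|\omega_j|^2+A(\omega_j,\omega_j)\nu$
give
\[
\operatorname{div}(w^2\Pi\zeta)=w^2\bigl(\ip{\Pi}{D\zeta}-\ip Y\zeta\bigr).
\]
Both $\zeta$ and $D\zeta$ are bounded, so the field and its divergence
are integrable. Moreover $D\zeta=h\pr_E-\zeta\otimes\zeta$ and
$2h=\lambda^2+|\zeta|^2$. Integrating, we obtain
\[
\int w^2t\lambda^2
=\int w^2\bigl(2\ip Y\zeta-t|\zeta|^2+2\Pi(\zeta,\zeta)\bigr)
\le\int w^2\mathcal Y .
\]
The last step uses $t\ge d-1$ and completes the square in $\zeta$.
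Combining this with \eqref{eq:hersch} proves the lemma.
\end{proof}

\section{The pointwise inequality}\label{sec:pointwise}

\begin{lemma}\label{lem:pointwise}
In cases \textup{(I)} and \textup{(II)}, at every point where $w\ne0$
and $A\ne0$,
\begin{equation}\label{eq:pointwise}
|\nabla g|^2+\frac{4d}{d-1}\mathcal Y<(4+|g|^2)W .
\end{equation}
\end{lemma}
\begin{proof}
Both sides are unchanged when $\Omega$ is multiplied by a nonzero
complex constant. So at the given point we may assume, in an
orthonormal frame $X_1,\ldots,X_n$, that
\[
\omega_1=\sigma_1X_1,\qquad \omega_2=\sigma_2X_2,\qquad
\sigma_1^2+\sigma_2^2=1 .
\]
Put $s=2\sigma_1\sigma_2$ and $\gamma=4+|g|^2=5-s^2$. The tensors
$S=\nabla\omega_1$ and $T=\nabla\omega_2$ are symmetric and trace-free.
Define
\[
\ell_j=\sigma_1S_{1j}+\sigma_2T_{2j},\qquad
\xi_j=\sigma_2S_{1j}-\sigma_1T_{2j},\qquad
\chi_j=\sigma_1T_{1j}+\sigma_2S_{2j},
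\]
and $\kappa=\sigma_1^2A_{11}+\sigma_2^2A_{22}$. Differentiation gives
$\nabla w=\ell$ and $\nabla g=2s\xi+2i\chi$. Also $Y=\kappa\nu-\ell$,
and $\Pi=\operatorname{diag}(\sigma_2^2,\sigma_1^2,1,\ldots,1)$ on $TM$.
Hence
\[
\mathcal Y=\frac{\kappa^2}{d-1}+\frac{\ell_1^2}{d-1-2\sigma_2^2}
+\frac{\ell_2^2}{d-1-2\sigma_1^2}+\sum_{j\ge3}\frac{\ell_j^2}{d-3}.
\]
We split \eqref{eq:pointwise} into three groups of terms.

\emph{Terms containing $A$.} Their contribution to $W$ is at least
$|A|^2/n$. Since $A$ is trace-free,
$\kappa^2\le(1-\frac1n-\frac{s^2}2)|A|^2$. The number
$\theta=4d(n-1)/(d-1)^2$ lies in $(4,5)$ in both cases. Thus
\[
\frac{4d\,\kappa^2}{(d-1)^2}
\le\theta\Bigl(1-\frac{s^2}2\Bigr)\frac{|A|^2}n<\gamma\,\frac{|A|^2}n .
\]

\emph{Terms with index $j\ge3$.} The entries $S_{1j},S_{2j},T_{1j},T_{2j}$
each occur twice in $|S|^2+|T|^2$. They contribute at least
$\ell_j^2+2\xi_j^2+2\chi_j^2$ to $W$. This is enough, because
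$\gamma\ge4$ and $d\le(d-1)(d-3)$.

\emph{Terms with indices $1$ and $2$.} Put $u=\sigma_2^2$,
$t=S_{11}+S_{22}$ and $\delta=\sigma_1S_{22}-\sigma_2T_{12}$. Then
\[
\ell_1=\sigma_1t-\delta,\qquad \xi_1+\chi_2=\sigma_2t,\qquad
\gamma=5-4u+4u^2 .
\]
Since $\sum_{j\ge3}S_{jj}^2\ge t^2/(n-2)$, the diagonal of $S$ and the
entry $T_{12}$ contribute to $W$ at least
\[
S_{11}^2+S_{22}^2+2T_{12}^2+\frac{t^2}{n-2}-\ell_1^2
=\xi_1^2+\chi_2^2+\delta^2+\frac{t^2}{n-2}.
\]
Multiply by $\gamma$ and subtract the part $4s^2\xi_1^2+4\chi_2^2$ of
$|\nabla g|^2$. Using $1-s^2=(1-2u)^2$ and
$5\xi_1^2+\chi_2^2\ge\frac56ut^2$, we are left with at least
\[
\gamma\delta^2+Gt^2,\qquad G=\frac\gamma{n-2}+\frac56u(1-2u)^2 .
\]
By the Cauchy--Schwarz inequality, this dominates the $\ell_1^2$ term
of \eqref{eq:pointwise} provided that
\begin{equation}\label{eq:scalar}
\frac1\gamma+\frac{1-u}G\le\frac{(d-1)(d-1-2u)}{4d}\qquad(0\le u\le1).
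\end{equation}
The diagonal of $T$ and the entry $S_{12}$ account for the remaining
terms $\ell_2,\xi_2,\chi_1$. The same computation applies to them with
$u=\sigma_1^2$. So only \eqref{eq:scalar} has to be checked.

If $n\ge7$, we use $G\ge\gamma/(n-2)$. It then suffices that
\[
\gamma(d-1-2u)-\frac{4d}{d-1}\bigl(n-1-(n-2)u\bigr)\ge0 .
\]
We have $\gamma(d-1-2u)\ge5(d-1)-(4d+6)u+4(d-1)u^2$. So the left side
is at least
\begin{align*}
n-5-\Bigl(10+\frac4{n-1}\Bigr)u+4(n-1)u^2&\ge2-11u+24u^2>0
&&(d=n\ge7),\\
n-10-\frac4{n-2}-6u+4(n-2)u^2&\ge\tfrac59-6u+36u^2>0
&&(d=n-1\ge10).
\end{align*}

If $n=d=6$, then \eqref{eq:scalar} is equivalent to
\[
\frac\gamma4\,p(u)+\frac56u(1-2u)^2\Bigl((5-2u)\gamma-\frac{24}5\Bigr)\ge0,
\qquad p(u)=1-\frac{54}5u+28u^2-8u^3 .
\]
The factor in large parentheses exceeds $7$. The cubic $p$ decreases
on $[0,0.1]$, increases on $[0.3,1]$, and is positive at $0.1$ and at
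$0.3$. On $[0.1,0.3]$ we have
\[
p(u)\ge1-10.8u+25.6u^2>-0.14,\qquad u(1-2u)^2\ge0.048 .
\]
There the first summand is at least $-0.175$ and the second is at
least $0.28$. This proves \eqref{eq:scalar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:forms}]
Suppose that the dimension is at least two, and choose $\Omega$ by
Lemma~\ref{lem:hopf}. Add \eqref{eq:poincare} for $\varphi=g$ to four
times \eqref{eq:reilly}. The result is
\[
\int w^2(4+|g|^2)W\le\int w^2\Bigl(|\nabla g|^2+\frac{4d}{d-1}\mathcal Y\Bigr).
\]
This is impossible, since \eqref{eq:pointwise} holds almost everywhere.
\end{proof}

\section{The trace identity for non-parallel ends}\label{sec:trace}

In this section $M$ has finite total curvature. A linear map
$\beta:\Lambda^2\R^N\to\R^m$ is called \emph{admissible} if
$|\beta(a\wedge b)|=|a\wedge b|$ for all $a,b\in\R^N$. By polarization,
\[
\ip{\beta(a\wedge b)}{\beta(a'\wedge b')}-\ip{a\wedge b}{a'\wedge b'}
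\]
is then an alternating four-form. So these are the admissible pairings
of \cite[Section 6]{CG}. The identity map is admissible. So is
$a\wedge b\mapsto\operatorname{Im}(\bar ab)$, formed with quaternions
($N=4$, $m=3$) or octonions ($N\le8$, $m=7$). These are the pairings
used for immersions in \cite{CG,Li1}.

For harmonic $f$ put $\omega=\dd f$ and $U_f=\nu\wedge\nabla f$. We
quote two results of Chodosh--Gianocca.
\begin{enumerate}[label=(\alph*)]
\item \cite[Propositions 6.7, 6.8]{CG}. Every $N$-dimensional subspace
of $\Lambda^2\R^N$ contains a nonzero element that is annihilated by
some admissible $\beta$.
\item \cite[Lemma 7.1]{CG}. For each admissible $\beta$ there is a
constant $(N-4)$-form $\Theta$ such that the following local identity
holds:
\begin{equation}\label{eq:trace}
\bigl(|\nabla(\beta U_f)|^2-|A|^2|\beta U_f|^2\bigr)\dd\mu
=\tfrac12\Delta|\omega|^2\dd\mu+2(-1)^n\dd(x^*\Theta\wedge\omega\wedge A\omega).
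\end{equation}
\end{enumerate}
For $f\in\FF$ we have $U_f=\nu_\alpha\wedge q_\alpha+O(r^{1-n})$ on
$E_\alpha$. Both $\nabla|\omega|^2$ and $\omega\wedge A\omega$ are
$O(r^{-n})$. Integrating \eqref{eq:trace} therefore gives
\begin{equation}\label{eq:zero}
\Q(\beta U_f,\beta U_f)=0 .
\end{equation}

The dilation field $Z=\ip x\nu$ satisfies $LZ=0$ and tends to
$h_\alpha$ on $E_\alpha$. For parallel ends, the next lemma is
\cite[Corollary 4.2]{CG}.

\begin{lemma}\label{lem:dilation}
If $e\perp V$ is a unit vector, then
$\Q(Z,Z)=n(n-1)\int_M\ip\nu e^2>0$.
\end{lemma}
\begin{proof}
Truncate each end at $|y|=R$. In graph coordinates the metric is
Euclidean up to $O(R^{2-2n})$. From \eqref{eq:end} we get
$Z=h_\alpha+(n-1)a_\alpha|y|^{2-n}+O(|y|^{1-n})$. Integration by parts
gives
\[
\Q(Z,Z)=(n-1)(2-n)|S^{n-1}|\sum_\alpha h_\alpha a_\alpha .
\]
The function $\phi=\frac12(|x|^2-n\ip xe^2)$ satisfies
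$\Delta\phi=n\ip\nu e^2$. Because $e\perp\nu_\alpha$, on $E_\alpha$ it
equals $\frac12(|y|^2-n\ip ye^2)+\frac12v_\alpha^2$. The first summand is
a harmonic polynomial in $y$, so its flux is $O(R^{2-n})$. The flux of
the second tends to $(2-n)|S^{n-1}|h_\alpha a_\alpha$. This proves the
formula.

If $\ip\nu e\equiv0$, then $v_\alpha$ is invariant in the direction
$e$ and hence constant. Then $M$ would be flat.
\end{proof}

Let $\mathcal J$ be the span of the translation fields $\ip\nu b$,
$b\in\R^N$, together with $Z$ when $\rho<N$. Let $C\subset\R^k$ be the
space of their limits on the ends. Integration by parts shows that
$\mathcal J$ is $\Q$-orthogonal to $\BB$. Translation fields have
gradient $O(r^{-n})$, so they are also $\Q$-orthogonal to $\mathcal J$.
By Lemma~\ref{lem:dilation}, $\Q\ge0$ on $\mathcal J$.

If $\rho<N$, then $(h_\alpha)$ is not the limit of a translation field.
Otherwise $Z-\ip\nu b$ would be a Jacobi field in $\BB$, which would
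give $\Q(Z,Z)=0$. Consequently
\begin{equation}\label{eq:C}
\dim C=\min\{\rho+1,N\}.
\end{equation}
In particular $k\ge2$. We put $j=k-\dim C$.

The equality case is handled by the following lemma; compare
\cite[Section 8]{CG}.

\begin{lemma}\label{lem:null}
If $\beta$ is admissible, $f\in\FF$, and $L(\beta U_f)=0$ on one end,
then $f\in\Aff$.
\end{lemma}
\begin{proof}
Let $E_\alpha$ be that end. We first recall that a nonzero harmonic
function $\phi=O(r^{2-n})$ on $E_\alpha$ has a leading term
\[
\phi_0=|y|^{2-n-2l}p_l(y),
\]
where $p_l\ne0$ is a homogeneous harmonic polynomial of degree $l$.
Indeed, put $\hat y=y/|y|^2$. The metric multiplied by $|\hat y|^4$ is
Euclidean up to $O(|\hat y|^{2n-2})$, so it extends in $C^{3,1}$ across
$\hat y=0$. The bounded function $|y|^{n-2}\phi$ solves a
Schr\"odinger equation in this metric with Lipschitz potential. By
\cite{Aronszajn} it vanishes at most to finite order at $\hat y=0$. By
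\cite{Bers} it is asymptotic to a nonzero homogeneous harmonic
polynomial, together with its first two derivatives.

Let $v_0$ be the leading term of $\ip x{\nu_\alpha}-h_\alpha$, of order
$l$. Suppose that $f\notin\Aff$. Affine functions satisfy $LU_f=0$.
After subtracting one, we may assume that $f$ decays on $E_\alpha$ and
that its leading term $f_0$, of order $l'$, is not a multiple of $v_0$.

From $\Delta\nu=-|A|^2\nu$ and
$(\Delta\nabla f)^\top=-2A^2\nabla f$, with the Laplacian taken
componentwise, we obtain
\[
LU_f=-2\sum_iAX_i\wedge\nabla_{X_i}\nabla f .
\]
The leading term of the right side is
$-2\sum_iD\partial_iv_0\wedge D\partial_if_0=-\Delta_y(Dv_0\wedge Df_0)$.
Hence $\beta(Dv_0\wedge Df_0)$ is harmonic in $y\ne0$. It is homogeneous
of degree $2-n-(n+l+l')$, so on the unit sphere it is a spherical
harmonic of degree $n+l+l'$. But there it is also a polynomial of
degree at most $l+l'+2$. Since $n\ge3$, it vanishes.

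Admissibility now gives $Dv_0\wedge Df_0=0$. Locally $f_0$ is then a
function of $v_0$, and this function is affine because both are
harmonic. By analyticity and homogeneity $f_0$ is a multiple of $v_0$,
a contradiction.
\end{proof}

Let $\FF_C\supset\Aff$ be the space of $f\in\FF$ such that each
component of $U_f$ has its vector of limits in $C$. Equivalently,
\begin{equation}\label{eq:relations}
\sum_\alpha c_\alpha\,\nu_\alpha\wedge q_\alpha=0\quad\text{for all }c\in C^\perp .
\end{equation}

\begin{proposition}\label{prop:count}
Let $I=\Ind(M)<\infty$. If there is an admissible map into $\R^m$, then
\begin{equation}\label{eq:count1}
Nk\le N+1+m(j+I).
\end{equation}
If $I=1$, then
\begin{equation}\label{eq:count2}
\dim\FF_C\le2N,\qquad\text{and hence}\qquad N(k-2)\le j\rho(N-1).
\end{equation}
\end{proposition}
\begin{proof}
Let $\psi_1,\ldots,\psi_I\in C_c^\infty(M)$ span a negative definite
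subspace. Suppose that the limits of each component of $\beta U_f$ lie
in $C$ and that $\Q(\beta U_f,\psi_i)=0$ for all $i$. We claim that
$f\in\Aff$.

Choose $J$ with components in $\mathcal J$ and with the same limits as
$\beta U_f$. Then $\widetilde u=\beta U_f-J$ has components in $\BB$
and is $\Q$-orthogonal to each $\psi_i$. By \eqref{eq:zero},
\[
0=\Q(\widetilde u,\widetilde u)+\Q(J,J).
\]
Both terms are nonnegative, so $L\widetilde u=0$ by
Lemma~\ref{lem:index}. Thus $L(\beta U_f)=0$, and Lemma~\ref{lem:null}
proves the claim.

For fixed $\beta$, the hypotheses of the claim amount to at most
$mj+mI$ linear conditions on $\FF$. This gives \eqref{eq:count1}.

Now let $I=1$. If $\dim\FF_C>2N$, choose an $N$-dimensional subspace of
$\FF_C$ that meets $\Aff$ trivially. Consider on it the linear map
$f\mapsto\Q(U_f,\psi_1)\in\Lambda^2\R^N$. If this map has a kernel, take
$\beta=\operatorname{Id}$; otherwise use (a). In either case there is a
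nonzero $f$ with $\Q(\beta U_f,\psi_1)=0$, contrary to the claim.
Finally, the sums in \eqref{eq:relations} lie in $V\wedge\R^N$, which
has dimension at most $\rho(N-1)$. So $\dim\FF_C\ge Nk-j\rho(N-1)$.
\end{proof}

\section{Completion of the proofs}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:closed}]
We know that $k\ge2$, so by Schoen's theorem it suffices to show that
$k\le2$. The bounded functions in $\FF$ yield $k-1$ independent $L^2$
harmonic forms. For $n\ge6$ the assertion therefore follows from
Theorem~\ref{thm:forms}.

Let $N\in\{4,5,6\}$. If $\rho=1$, then $j=k-2$, and \eqref{eq:count2}
gives $k\le2$. We show that $\rho\ge2$ cannot occur.

If $\rho\ge2$, the only bounded affine functions are the constants.
The affine and the bounded functions then span a subspace of $\FF_C$ of
dimension $N+k$. Thus $k\le N$. Also $k\ge\dim C\ge3$, so
\eqref{eq:count2} forces $j\ge1$. It follows that $\rho<N$ and
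$k=\rho+1+j$. If $j=1$, then \eqref{eq:count2} reads
$N\rho\le\rho(N-1)$, which is false. Hence
\[
5\le\rho+3\le k\le N,
\]
and this excludes $N=4$.

If $N=5$, then $\rho=2$ and $k=5$. Let $\mathsf R$ be a rotation of the
plane $V$ through a right angle, and take $f\in\FF$ with
$q_\alpha=h_\alpha\mathsf R\nu_\alpha$. Then $\nu_\alpha\wedge q_\alpha$
is $h_\alpha$ times a fixed two-form, so $f\in\FF_C$. If $f-\ip bx$
were bounded for some $b$, we would have
$h_\alpha=\ip b{\mathsf R\nu_\alpha}$. Then $(h_\alpha)$ would be the
limit of a translation field, which was ruled out before \eqref{eq:C}.
Therefore $\dim\FF_C\ge N+k+1=11$, contradicting \eqref{eq:count2}.

If $N=6$, apply \eqref{eq:count1} with $m=7$ and $j\le k-3$. It gives
$6k\le7+7(k-2)$, that is, $k\ge7>N$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ends}]
For $n\le5$ the total curvature is finite, and Theorem~\ref{thm:closed}
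applies. For any complete minimal hypersurface with $n\ge3$, the number
of ends is at most one plus the dimension of the space of $L^2$ harmonic
one-forms \cite{CSZ,LW}. So for $n\ge6$ we conclude by
Theorem~\ref{thm:forms}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:half}]
Let $M$ be the double of $\Sigma$. It is enough to prove that $M$ is a
catenoid. If $I_D=0$, this follows from \eqref{eq:parity} and
Theorem~\ref{thm:closed}. So assume that $I_D=1$ and $\Ind(M)=2$, and
fix $\psi\in C_c^\infty(\Sigma^\circ)$ with $\Q(\psi,\psi)<0$. We derive
a contradiction in three cases. The first two follow the arguments of
\cite{Li2}. In them, $\Q$ and $\BB$ refer to $\Sigma$.

\emph{Case 1: $k_1=0$.} The Jacobi field $v=\ip\nu{e_N}$ is
$O(r^{1-n})$ and vanishes on $B$. Hence $v\in\BB$ and
$\Q(v,v)=\Q(v,\psi)=0$. By Lemma~\ref{lem:index}, $\Q(v,\cdot)=0$ on
$\BB$. So the extension of $v|_\Sigma$ by zero is a weak Jacobi field on
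$M$, and unique continuation gives $v\equiv0$. This contradicts
Lemma~\ref{lem:dilation}.

\emph{Case 2: $k_1\ge1$ and $k_2\le1$.} Place the origin in $P$. If
$k_2=1$, place it also on the asymptotic hyperplane of the orthogonal
end, so that $h_\alpha=0$ for that end. The field $Z$ is even, so
$\partial_\eta Z=0$. Since $\rho\le2<N$, Lemma~\ref{lem:dilation} gives
$\Q(Z,Z)>0$. In particular the heights $z_\alpha$ of the parallel ends
of $\Sigma$ are not all zero.

Consider the odd functions $f\in\FF$ that tend to zero on the orthogonal
end, if there is one, and satisfy
\[
f=b_\alpha+z_\alpha\ip qx+O(r^{2-n})
\]
on the parallel ends of $\Sigma$, with a common $q\in P$. They form a
space of dimension $n+k_1$. Its affine members are multiples of $z$,
and $z$ belongs to it only if $k_2=0$.

Suppose that $k_1+k_2\ge2$. Then this space has an $N$-dimensional
subspace that meets $\Aff$ trivially. By (a), as before, we find in it
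a nonzero $f$ and an admissible $\beta$ with $\Q(\beta U_f,\psi)=0$.
Along $B$ we have $f=0$ and $\partial_\eta|\dd f|^2=0$. So
\eqref{eq:trace} produces no boundary term on $B$, and \eqref{eq:zero}
holds on $\Sigma$. On every end of $\Sigma$, the limit of $U_f$ is
$h_\alpha e_N\wedge q$. Hence
\[
\widetilde u=\beta U_f-Z\,\beta(e_N\wedge q)
\]
has components in $\BB$. Since $Z$ is $\Q$-orthogonal to $\BB$, we get
\[
\Q(\widetilde u,\psi)=0,\qquad
\Q(\widetilde u,\widetilde u)=-|q|^2\Q(Z,Z)\le0 .
\]
Lemma~\ref{lem:index} gives $L(\beta U_f)=0$ on $\Sigma$. Applying
Lemma~\ref{lem:null} on a parallel end shows that $f\in\Aff$, which is
false.

Thus $k_1=1$ and $k_2=0$. Then $M$ has two ends and is a catenoid, so it
cannot have index two.

\emph{Case 3: $k_1\ge1$ and $k_2\ge2$.} By hypothesis, $n\in\{3,7\}$ or
$n\ge11$. We have $k\ge4$ and $\rho\ge2$, so $j\le k-3$.

If $n\in\{3,7\}$, apply \eqref{eq:count1} on $M$ with $m=n$ and $I=2$.
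It gives $(n+1)k\le n+2+n(k-1)$, that is, $k\le2$. This is a
contradiction.

If $n\ge11$, note that the bounded even functions in $\FF$ form a space
of dimension $k_1+k_2\ge3$. Their differentials include two independent
$\tau$-invariant $L^2$ harmonic forms. This contradicts case (II) of
Theorem~\ref{thm:forms}.
\end{proof}

\section{An index-one hypersurface in $\R^8$}\label{sec:example}

The example belongs to the classical family of doubly rotational
hypersurfaces; compare \cite{ABPRS}. It crosses the cone over
$S^5\times S^1$, which is stable but not minimizing \cite{Simoes}. We
prove directly everything that is needed.

A curve $(a(s),b(s))$ with unit tangent $(\cos\alpha,\sin\alpha)$
generates the hypersurface
\[
M=\{(a\vartheta,b\vartheta'):\vartheta\in S^5,\ \vartheta'\in S^1\}\subset\R^6\times\R^2 .
\]
It is minimal if and only if
\[
\alpha'=\frac{\cos\alpha}b-\frac{5\sin\alpha}a .
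\]
We take the solution that leaves $(1,0)$ orthogonally to the axis. Near
that point $a=1+\frac54b^2+\cdots$ is an even analytic function of $b$.
The sign of $\alpha'$ at $\alpha=0$ and $\alpha=\pi/2$ shows that
$0<\alpha<\pi/2$ for all $s>0$. So $a$ and $b$ increase, and
$a+b\to\infty$. Thus $M\cong S^5\times\R^2$ is smooth, complete and
properly embedded, and it has one end.

\begin{lemma}\label{lem:crossing}
The dilation field $Z$ has exactly one zero $s_0>0$ along the curve,
and this zero is simple.
\end{lemma}
\begin{proof}
Use polar coordinates $(r,\theta)$, and put $t=\log r$ and
$u=\theta_t=\tan(\alpha-\theta)$. Up to a nonvanishing factor, $Z$
equals $u$ for $s>0$. The equation becomes
\begin{equation}\label{eq:ode}
u_t=(1+u^2)(K-7u),\qquad K=\cot\theta-5\tan\theta .
\end{equation}
With $S=5\tan^2\theta$, we have
\[
K^2=\frac{5(1-S)^2}S,\qquad K_\theta=-12-\frac{(1-S)(5-S)}S .
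\]
The only equilibrium is $(\theta_0,0)$, where $S(\theta_0)=1$. It is a
node with eigenvalues $-3$ and $-4$.

As long as $\theta<\theta_0$, equation \eqref{eq:ode} keeps $u$
positive. The function $\zeta=K/u$ is then smooth in $S$, up to $S=0$,
and satisfies
\begin{equation}\label{eq:zeta}
2(5+S)(1-S)\zeta_S=\zeta(\zeta-3)(4-\zeta)
+\frac{1-S}S\bigl(35(1-S)-(10-6S)\zeta\bigr).
\end{equation}
At $S=0$ this gives $\zeta=\frac72$ and $\zeta_S=-\frac{21}{32}$. So
$\zeta<\bar\zeta:=\frac72-\frac35S$ for small $S>0$. For $0<S<1$, the
right side of \eqref{eq:zeta} at $\zeta=\bar\zeta$ equals
\[
\bar\zeta\Bigl(\frac14-\frac9{25}S^2\Bigr)-(1-S)\Bigl(8+\frac{18}5S\Bigr)
\le\frac78(1-S^2)-(1-S)\Bigl(8+\frac{18}5S\Bigr)
<-\frac65(5+S)(1-S).
\]
Hence $\zeta<\bar\zeta$ for as long as $\theta<\theta_0$.

If $\theta<\theta_0$ held for all time, the trajectory would converge to
the node along an eigendirection. Then $\zeta$ would tend to $3$ or $4$,
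whereas $\bar\zeta(1)=2.9$. So $\theta$ reaches $\theta_0$ in finite
time, with $u>0$.

If $u$ stayed positive afterwards, $u_t\le K$ would eventually be
bounded above by a negative constant, which is absurd. So $u$ has a
first zero. There $\theta>\theta_0$ and $u_t=K<0$, and the trajectory
enters the region $\{\theta>\theta_0,\ K/3<u<0\}$. On the side $u=0$ of
this region we have $u_t<0$. On the side $u=K/3$ we have
\[
\Bigl(u-\frac K3\Bigr)_t
=-\frac K9\cdot\frac{S-1}S\Bigl(\frac{20}3(S-1)-(S-5)\Bigr)>0 .
\]
The trajectory therefore never leaves the region, and $u$ has no
further zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:example}]
The set $\{b=0\}$ has codimension two, so test functions may be assumed
to vanish near it. Decompose them into spherical harmonics of bidegree
$(i,l)$ on $S^5\times S^1$. Compared with the mode $(0,0)$, the mode
$(i,l)$ has the additional potential $i(i+4)a^{-2}+l^2b^{-2}$.

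Translations provide the positive Jacobi solutions $\sin\alpha$ and
$\cos\alpha$ in the modes $(1,0)$ and $(0,1)$. So $\Q\ge0$ in these two
modes, and hence in every mode except $(0,0)$.

In the mode $(0,0)$, the Jacobi field $Z$ has no zero on $(0,s_0)$ or on
$(s_0,\infty)$. So $\Q\ge0$ on functions that vanish at $s_0$, and
$\Ind(M)\le1$. The function $Z\,\mathbf 1_{\{s<s_0\}}$ is null for $\Q$
but is not a Jacobi field, so $M$ is unstable. Hence $\Ind(M)=1$.

The half $\Sigma=M\cap\{x_1\ge0\}$ is connected, has free boundary on
$\{x_1=0\}$, and has double $M$. By \eqref{eq:parity}, $I_N(\Sigma)=1$.
Since $M$ has one end, $\Sigma$ is not a half-catenoid.
\end{proof}

\end{document}
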